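# A short proof of the existence of invariant measures for stochastic delay equations with superlinear drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Es-Sarhir, van Gaans and Scheutzow proved that a stochastic functional differential equation with superlinear dissipative drift has an invariant measure, however large the Lipschitz constant of its path-dependent diffusion coefficient. We give a short proof. The main difficulty is a bound on the segment process that is uniform in time. We obtain it by applying Itô's formula to $|x|^4$ and completing a square. The proof uses no stochastic convolution estimate, no Burkholder–Davis–Gundy inequality and no iteration over delay intervals.

## 1. The theorem

Fix $r>0$ and let $\mathcal C=C([-r,0],\mathbb R^d)$, with the supremum norm $\|\cdot\|$. We write $|\cdot|$ for the Euclidean and Frobenius norms, and $x_t(\theta)=x(t+\theta)$ for $\theta\in[-r,0]$. Let $B$ be an $m$-dimensional Brownian motion with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Consider

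$$
dx(t)=b(x_t)\,dt+h(x_t)\,dB(t),\qquad x_0=\varphi,\qquad b(\xi):=f(\xi(0))+g(\xi), \tag{1}
$$

where $\varphi$ is an $\mathcal F_0$-measurable element of $\mathcal C$. The hypotheses of [1] are the following.

**(H0)** $f:\mathbb R^d\to\mathbb R^d$ is continuous, and $\langle f(v),v\rangle/|v|^2\to-\infty$ as $|v|\to\infty$.

**(H1)** $g:\mathcal C\to\mathbb R^d$ and $h:\mathcal C\to\mathbb R^{d\times m}$ are continuous and bounded on bounded sets.

**(H2)** There is $L>0$ such that for all $\xi,\eta\in\mathcal C$, with $w=\xi(0)-\eta(0)$,
$$
2\langle f(\xi(0))-f(\eta(0)),w\rangle^+ +2\langle g(\xi)-g(\eta),w\rangle^+ +|h(\xi)-h(\eta)|^2\le L\|\xi-\eta\|^2 .
$$

In place of (H0) we need only a weaker condition.

**(H0′)** $f$ is continuous, and $\displaystyle\limsup_{|v|\to\infty}\frac{\langle f(v),v\rangle}{|v|^2}<-(1+K^2)$, where $K:=3Le^{2r}$.

As in [1], well-posedness comes from [2, Theorem 2.3]. By that theorem, (1) has a unique global strong solution $x=x^\varphi$ if $b,h$ are continuous, bounded on bounded sets, and satisfy, for some constant $A$,
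$$
\begin{aligned}
2\langle b(\xi)-b(\eta),\xi(0)-\eta(0)\rangle+|h(\xi)-h(\eta)|^2&\le A\|\xi-\eta\|^2,\\
2\langle b(\xi),\xi(0)\rangle+|h(\xi)|^2&\le A(1+\|\xi\|^2).
\end{aligned}
$$
Both inequalities follow from (H2). The segment process $(x_t)$ is Markov, with semigroup $P_tF(\xi)=\mathbb EF(x_t^\xi)$. This standard fact is also used in [1], and we recall its proof in Section 4.

**Theorem.** *Assume (H0′), (H1) and (H2). Then:*

**(a)** *There is a constant $C$, independent of $\varphi$, such that for all $t\ge0$,*
$$\mathbb E\|x_t\|^2\le e^{2r}\big(2e^{-t}\,\mathbb E\|\varphi\|^2+4C\big).$$

**(b)** *For all $t\ge0$,* $\ \mathbb E\|x_t^\varphi-x_t^\psi\|^2\le 2e^{6Lt}\,\mathbb E\|\varphi-\psi\|^2$. *In particular, $(P_t)$ is Feller.*

**(c)** *If $\mathbb E\|\varphi\|^2<\infty$, the laws of $x_t$, $t\ge 0$, form a tight family on $\mathcal C$.*

**(d)** *The segment process has an invariant probability measure.*

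## 2. Previous work and what is new

Under (H0)–(H2), part (d) is the main theorem of Es-Sarhir, van Gaans and Scheutzow [1, Theorem 3.2]. They prove (c) for initial segments with moments of all orders [1, Theorem 2.3]. They also remark that a sufficiently large finite dissipation rate, depending on $L$, $r$ and $h(0)$, is enough [1, Remark 3.3].

To my knowledge, theirs has remained the simplest proof of the full statement. Most of it is spent on the uniform moment bound, in three steps:

1. A maximal inequality for stochastic convolutions is proved by the factorization method, the Burkholder–Davis–Gundy (BDG) inequality and Young's convolution inequality.
2. This is combined with variation of constants and a choice of several parameters to contract a weighted sixth moment over one delay interval.
3. The contraction is iterated.

The later results I know of have different scope. Bao, Yin, Wang and Yuan [3] assume a contractivity condition with the supremum over the past outside the expectation, which suits point and distributed delays. The main theorems of Butkovsky and Scheutzow [4] require bounded, non-degenerate noise. Van den Bosch, van Gaans and Verduyn Lunel [5] show, for locally Lipschitz coefficients, that boundedness in probability of $\|x_t\|$ suffices for an invariant measure. For (1), that boundedness is the main thing to prove.

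**What is new** is the proof of (a), which replaces all three steps by one short lemma and the computation (5). In Itô's formula for $|x(t)|^2$, the memory contributes a multiple of $\|x_t\|^2$. The damping cannot absorb this term when $x(t)$ is small. In the formula for $|x(t)|^4$, the same term carries a factor $|x(t)|^2$, so we can complete a square. No estimate of the martingale part is then needed.

The same lemma gives (b). The argument needs only two moments of $\varphi$, and the dissipation threshold is explicit and independent of $h(0)$.

**Credit.** The lemma is a form of the stochastic Gronwall inequality of von Renesse and Scheutzow [2], with exponent $1/2$. Sharp and much more general versions are due to Geiss [6]. We prove the form we need directly, using a function of a process and its maximum whose derivative in the maximum vanishes on the diagonal. This device is familiar from Azéma–Yor martingales [7] and from pathwise proofs of martingale inequalities [8]. The passage from (a) and (b) to (d) is the usual Krylov–Bogoliubov route, as in [1, 5].

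## 3. Proof of the theorem

We say that a process $U$ *has drift* $a$ if $dU=a\,dt+dM$ for $t\geq 0$, with $M$ a continuous local martingale. If $dy=\beta\,dt+\sigma\,dB$, then by Itô's formula $|y|^4$ has drift

$$
4|y|^2\langle y,\beta\rangle+2|y|^2|\sigma|^2+4|\sigma^{\mathsf T}y|^2\ \le\ 4|y|^2\Big(\langle y,\beta\rangle+\tfrac32|\sigma|^2\Big). \tag{2}
$$

**Lemma.** *Let $(z(t))_{t\ge-r}$ be continuous, nonnegative and adapted to $(\mathcal F_{t\vee0})$, and put $S(t)=\max_{-r\le s\le t}z(s)$. Suppose that $z^2$ has drift at most $S(\kappa S+c)$, where $\kappa\ge0$ is a constant and $c=c(t)\ge0$ is continuous and deterministic. Then*

$$
e^{-\kappa t}\,\mathbb ES(t)\le 2\,\mathbb ES(0)+\int_0^te^{-\kappa s}c(s)\,ds,\qquad t\ge0. \tag{3}
$$

*Proof.* Replace $S$ by $S\vee\varepsilon$, where $\varepsilon>0$. This preserves the drift bound. Put
$$V=S+\frac{z^2}{S},\qquad\text{so that}\qquad S\le V\le2S.$$
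The process $S$ is continuous and nondecreasing, and it increases only when $z=S$. Hence $(1-z^2/S^2)\,dS=0$. With $M$ the local martingale part of $z^2$, the product rule gives
$$
dV=\frac{d(z^2)}{S}+\Big(1-\frac{z^2}{S^2}\Big)dS=\frac{d(z^2)}{S}\le(\kappa V+c)\,dt+\frac{dM}{S}.
$$
Therefore
$$0\le e^{-\kappa t}V(t)\le V(0)+\int_0^te^{-\kappa s}c(s)\,ds+N(t),$$
where $N$ is a local martingale with $N(0)=0$. Stop along a localizing sequence for $N$, take expectations and apply Fatou's lemma. Letting $\varepsilon\downarrow0$ gives (3). ∎

### (a) The uniform bound

By (H0′),
$$C:=3|h(0)|^2+\sup_{v\in\mathbb R^d}\big\{\langle v,f(v)+g(0)\rangle+(1+K^2)|v|^2\big\}$$
is finite and nonnegative. The inequality $|h(\xi)|^2\le2|h(\xi)-h(0)|^2+2|h(0)|^2$ and (H2) with $\eta=0$ give

$$
\langle \xi(0),b(\xi)\rangle+\tfrac32|h(\xi)|^2\le C+3L\|\xi\|^2-(1+K^2)|\xi(0)|^2. \tag{4}
$$

Take $z(t)=e^{2t}|x(t)|^2$ for $t\ge -r$, and let $S$ be its running maximum. Then
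$$S(0)\le\|\varphi\|^2,\qquad e^{2t}\|x_t\|^2\le e^{2r}S(t).$$
By (2), (4) and $K=3Le^{2r}$, the drift of $z^2=e^{4t}|x(t)|^4$ is at most

$$
\begin{aligned}
4z^2+4z\big(Ce^{2t}+KS-(1+K^2)z\big)
&=4Ce^{2t}z+S^2-(S-2Kz)^2\\
&\le S\,(S+4Ce^{2t}).
\end{aligned} \tag{5}
$$

The lemma, with $\kappa=1$ and $c(t)=4Ce^{2t}$, gives $\mathbb ES(t)\le2e^t\,\mathbb E\|\varphi\|^2+4Ce^{2t}$. Multiplying by $e^{2r-2t}$ proves (a).

### (b) The Feller property

Take $y=x^\varphi-x^\psi$ and $z=|y|^2$. Then $S(0)=\|\varphi-\psi\|^2$ and $\|y_t\|^2\le S(t)$. By (2) and (H2), the drift of $z^2$ is at most $6Lz\|y_t\|^2\le6LS^2$. The lemma, with $\kappa=6L$ and $c=0$, gives the estimate in (b).

Thus $\xi\mapsto x_t^\xi$ is continuous in probability, and $P_t$ maps $C_b(\mathcal C)$ into itself.

### (c) Tightness

We use Kolmogorov's criterion [9, Problem 2.4.11]: a family of continuous $\mathbb R^d$-valued processes $Y$ on a compact interval is tight if the initial values are uniformly bounded and $\mathbb E|Y(v)-Y(u)|^4\le A|v-u|^2$ with a common constant $A$.

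Let $\varepsilon>0$. By (a), there is $R$ such that $\mathbb P(\|x_s\|>R)\le\varepsilon$ for all $s\ge0$. Let $H$ bound $|b|$ and $|h|$ on the closed ball of radius $R$ in $\mathcal C$, and put $\chi(s)=\mathbf 1\{\|x_s\|\le R\}$. For $t\ge r$ and $\theta\in[-r,0]$, define
$$
Y^t(\theta)=\chi(t-r)\,x(t-r)+\int_{t-r}^{t+\theta}\chi(s)\big(b(x_s)\,ds+h(x_s)\,dB(s)\big).
$$
The initial value is bounded by $R$, and both integrands are bounded by $H$. By (2) and the Itô isometry, the stochastic integral over an interval of length $\delta$ has fourth moment at most $6H^2\int_0^\delta H^2s\,ds=3H^4\delta^2$. Hence
$$\mathbb E|Y^t(v)-Y^t(u)|^4\le8H^4(r^2+3)|v-u|^2.$$
So there is a compact set $\mathcal K\subset\mathcal C$ with $\mathbb P(Y^t\notin\mathcal K)\le\varepsilon$ for all $t\ge r$.

On the event $\{\|x_{t-r}\|\le R,\ \|x_t\|\le R\}$ we have $\chi=1$ throughout $[t-r,t]$, so $Y^t=x_t$ almost surely on this event. Therefore $\mathbb P(x_t\notin\mathcal K)\le3\varepsilon$ for all $t\ge r$.

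Finally, $t\mapsto x_t$ is continuous. The laws of $x_t$ for $0\le t\le r$ thus form a weakly compact set, which is tight by Prokhorov's theorem.

### (d) The invariant measure

Take $\varphi=0$ and let $\mu_T=T^{-1}\int_0^T\operatorname{Law}(x_t)\,dt$. By (c) and Prokhorov's theorem, $\mu_T$ converges weakly to a probability measure $\mu$ along some sequence $T\to\infty$. For $F\in C_b(\mathcal C)$ and $s\ge0$, the Markov property gives
$$
|\mu_T(P_sF)-\mu_T(F)|=\frac1T\left|\int_T^{T+s}\mathbb EF(x_t)\,dt-\int_0^s\mathbb EF(x_t)\,dt\right|\le\frac{2s\sup|F|}{T}.
$$
Since $P_sF\in C_b(\mathcal C)$ by (b), we may pass to the limit and obtain $\mu(P_sF)=\mu(F)$. This proves the theorem. ∎

## 4. Complements

**The Markov property.** Fix $s,t\ge0$ and $F\in C_b(\mathcal C)$. For an $\mathcal F_s$-measurable segment $\zeta$, let $\tilde x^\zeta$ be the solution started from $\zeta$ and driven by $B(s+\cdot)-B(s)$. For deterministic $\zeta$, this solution is independent of $\mathcal F_s$. By uniqueness, it follows that
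$$\mathbb E\big[F(\tilde x^\zeta_t)\mid\mathcal F_s\big]=P_tF(\zeta)$$
whenever $\zeta$ takes countably many values. Since $\mathcal C$ is separable, $x_s$ is a uniform limit of such $\zeta$. Part (b), whose proof did not use the Markov property, extends the identity to $\zeta=x_s$. For this choice, $\tilde x^\zeta_t=x_{s+t}$ by uniqueness.

**Higher moments.** Along the way, [1] obtains a uniform sixth-moment bound and continuity in $L^4$ with respect to the initial segment. We did not need these, but the same argument gives them for every exponent.

**Proposition.** *Assume (H0)–(H2) and let $p\ge2$. There is a constant $C_p$ such that for all $t\ge0$,*
$$
\mathbb E\|x_t\|^p\le e^{2r}\big(2e^{-t}\,\mathbb E\|\varphi\|^p+C_p\big),\qquad
\mathbb E\|x_t^\varphi-x_t^\psi\|^p\le2e^{p(2p-1)Lt}\,\mathbb E\|\varphi-\psi\|^p .
$$

*Proof.* In the notation of (2), the drift of $|y|^{2p}$ is at most
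$$p|y|^{2p-2}\big(2\langle y,\beta\rangle+(2p-1)|\sigma|^2\big).$$
For $z=|x^\varphi-x^\psi|^p$, (H2) therefore bounds the drift of $z^2$ by $p(2p-1)LS^2$. The lemma gives the second estimate.

For the first, use Young's inequality to choose $A\geq 0$ such that
$$2p(2p-1)L\,u^{2p-2}w^2\le e^{-4r}w^{2p}+Au^{2p}\qquad\text{for all }u,w\ge0.$$
As in (4), (H0) and (H2) give a constant $D\ge0$ with
$$
p\big(2\langle\xi(0),b(\xi)\rangle+(2p-1)|h(\xi)|^2\big)\le D+2p(2p-1)L\|\xi\|^2-(A+5)|\xi(0)|^2 .
$$
Take $z(t)=e^{2t}|x(t)|^p$, so that $S(0)\le\|\varphi\|^p$ and $e^{2t}\|x_t\|^p\le e^{2r}S(t)$. The drift of $z^2$ is at most
$$
S^2+e^{4t}\big(D|x(t)|^{2p-2}-|x(t)|^{2p}\big)\le S\,(S+C_pe^{2t}),\qquad C_p:=\sup_{u>0}\,(Du^{p-2}-u^p).
$$
Apply the lemma as in (a). ∎

## References

[1] A. Es-Sarhir, O. van Gaans and M. Scheutzow, *Invariant measures for stochastic functional differential equations with superlinear drift term*, Differential Integral Equations 23 (2010), 189–200. Numbering follows arXiv:0903.1959.

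[2] M.-K. von Renesse and M. Scheutzow, *Existence and uniqueness of solutions of stochastic functional differential equations*, Random Oper. Stoch. Equ. 18 (2010), 267–284. arXiv:0812.1726.

[3] J. Bao, G. Yin, L. Y. Wang and C. Yuan, *Exponential mixing for retarded stochastic differential equations*, arXiv:1306.3585.

[4] O. Butkovsky and M. Scheutzow, *Invariant measures for stochastic functional differential equations*, Electron. J. Probab. 22 (2017), no. 98, 1–23.

[5] M. van den Bosch, O. van Gaans and S. Verduyn Lunel, *Existence of invariant probability measures for stochastic differential equations with finite time delay*, arXiv:2501.00141.

[6] S. Geiss, *Sharp convex generalizations of stochastic Gronwall inequalities*, arXiv:2112.05047; and *Concave and other generalizations of stochastic Gronwall inequalities*, arXiv:2204.06042.

[7] J. Azéma and M. Yor, *Une solution simple au problème de Skorokhod*, Séminaire de Probabilités XIII, Lecture Notes in Math. 721, Springer, 1979, 90–115.

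[8] M. Beiglböck and P. Siorpaes, *Pathwise versions of the Burkholder–Davis–Gundy inequality*, Bernoulli 21 (2015), 360–373. arXiv:1305.6188.

[9] I. Karatzas and S. Shreve, *Brownian Motion and Stochastic Calculus*, Graduate Texts in Mathematics 113, Springer, 1988.
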